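\documentclass[12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Self-crossings of geodesic rays]
{Self-crossings of geodesic rays and the wandering theorem
of Bowditch and Sakuma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{57K20, 20F65, 30F35, 37E10}

\begin{abstract}
Let $\Sigma$ be a once-punctured orientable hyperbolic surface of finite area.
Bowditch and Sakuma proved that the action of its mapping class group
on the circle of geodesic rays from the cusp is wandering
outside a set of Hausdorff dimension less than $1$.
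We give a short elementary proof, by considering the covering
transformations which make a ray cross itself.
\end{abstract}

\maketitle

\section{Introduction}\label{SA}

Let $\Sigma$ be a closed orientable surface with one point removed,
carrying a complete hyperbolic metric of finite area.
The geodesic rays coming from the cusp form a circle, $T$,
on which the full mapping class group, $\Map(\Sigma)$, acts.
While the action on projective measured laminations is ergodic \cite{Mas},
Bowditch and Sakuma \cite{BoS} found that the action on $T$ is wandering
outside a set of Hausdorff dimension less than $1$.

Their proof, the only one we know of, cuts loops off a ray one after another,
so as to produce a canonical sequence of simple arcs.
They show that a ray wanders if these arcs fill $\Sigma$.
The remaining rays are controlled by means of
McShane's description of the gaps between simple rays \cite{Mcs},
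the Birman--Series theorem \cite{BiS},
and a uniform bound on the dimensions of limit sets
due to Falk and Matsuzaki \cite{FalM}.

Our aim is to prove the same theorem (Theorem \ref{B1} below)
without loop-cutting and without any of these three results.
As in \cite{BoS}, we exhibit an open set of rays,
estimate its complement, and study the action on it.
Our set is defined by one condition:
the elements of $\pi_1(\Sigma)$ which move a lift of the ray
to a geodesic crossing that lift should generate $\pi_1(\Sigma)$.
The action on this set is discontinuous because a ray which returns
to the cusp has only finitely many such elements,
and an automorphism is determined by its values on generators.
The complement is estimated by counting dyadic intervals.

Both steps have relatives elsewhere.
Short and Wiest \cite{ShW} relate filling geodesics to free orbits
of braid groups, and intersection numbers are used to prove
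proper discontinuity on spaces of geodesic currents in \cite{BuIPP, ErM}.
The dimension estimate is an instance of the principle that orbits missing
an open set form a set of less than full dimension.
For non-uniform lattices of rank one this was proved
by Einsiedler, Kadyrov and Pohl \cite[Theorem B]{EiKP}, using entropy.
We argue directly, combining the usual covering argument for porous sets
with the familiar square-root estimate for cusp excursions,
a form of which also appears in \cite{EiKP}.
The proof does not rely on any of these papers.

\section{Actions}\label{SB}

Fix any complete finite-area hyperbolic structure, $\Sigma=\HH^2/\Gamma$.
We use the upper half-plane model, with ideal circle $C=\RR\cup\{\infty\}$.
The group $\Gamma$ is finitely generated, and its parabolic points form
a single orbit, $\Pi$, which is countable and dense in $C$.
We arrange that $p=\infty$ belongs to $\Pi$,
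and that its stabiliser, $Z$, is generated by $z\mapsto z+1$.
For distinct $y,x\in C$, let $[y,x]$ be the geodesic in $\HH^2$
with these endpoints.
The rays from the cusp are the projections of the geodesics $[p,x]$,
so they are parametrised by $T=\RR/Z$.
The euclidean metric on $T$ is, up to scale, that of a horocycle in the cusp.

We recall how the action is defined (see \cite{BoS}).
An automorphism, $\phi$, of $\Gamma$ which permutes the
maximal parabolic subgroups induces a homeomorphism of $C$,
also written $\phi$, with
\begin{equation}\label{equiv}
\phi(gx)=\phi(g)\,\phi(x) \qquad (g\in\Gamma,\ x\in C).
\end{equation}
Let $A$ be the group of those $\phi$ which fix $p$.
It is countable, and by (\ref{equiv}) it acts faithfully on $\RR$.
It contains $Z$ as a normal subgroup, via inner automorphisms,
and $A/Z$ is identified with $\Map(\Sigma)$,
orientation-reversing classes included.
The action of $\Map(\Sigma)$ on $T$ is that of $A/Z$ on $\RR/Z$.

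When a group $G$ acts on a space, an open set $U$ is called
\emph{wandering} if it is disjoint from $gU$ for every $g\ne1$ in $G$.
The \emph{non-wandering set} consists of the points which lie in no
wandering open set.
Observe that an open subset of $\RR$ which is wandering for $A$
projects to an open subset of $T$ which is wandering for $A/Z$.

\begin{thm}[Bowditch--Sakuma]\label{B1}
Let $\Sigma$ be a once-punctured closed orientable surface
of negative Euler characteristic.
For every complete finite-area hyperbolic structure on $\Sigma$,
the non-wandering set of the action of $\Map(\Sigma)$ on $T$
has Hausdorff dimension strictly less than $1$.
\end{thm}

\section{The crossing set}\label{SC}

Two geodesics in $\HH^2$ \emph{cross} if they meet transversely,
that is, if their endpoints are distinct and linked in $C$.
This is an open condition on the four endpoints,
and it is preserved by every homeomorphism of $C$.
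Define the \emph{crossing set} of $[y,x]$ to be
\[
S(y,x)=\{g\in\Gamma \mid g[y,x] \text{ crosses } [y,x]\}.
\]
For $g\in\Gamma$ and $\phi\in A$ we have, using (\ref{equiv}),
\begin{equation}\label{natural}
S(gy,gx)=gS(y,x)g^{-1},
\qquad
S(p,\phi x)=\phi(S(p,x)).
\end{equation}

We call $[y,x]$ \emph{generating} if $S(y,x)$ generates $\Gamma$.
This property is $\Gamma$-invariant.
It is also open in $(y,x)$, since any generating set of $\Gamma$
contains a finite one.

\begin{lem}\label{C1}
For every $y\in C$, the set of $x$ such that $[y,x]$ is generating
is dense in $C$.
\end{lem}

\begin{proof}
For $g\in\Gamma$, let $V_g$ be the open set of $x\ne y$
such that $g\in\langle S(y,x)\rangle$.
The set in question is the intersection of the $V_g$
as $g$ runs over a finite generating set.
It is therefore enough to show that each $q\in\Pi\setminus\{y\}$
lies in the closure of each $V_g$.

Choose a geodesic, $[u,v]$, which crosses both $[y,q]$ and $g[y,q]$.
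After moving $u$ slightly, we have $u=kq$ for some $k\in\Gamma$.
Let $\theta\in\Gamma$ be a parabolic element fixing $q$, and put
$h_n=k\theta^n$ and $x_n=h_n^{-1}v$.
Every point of $C$ tends to $q$ under iteration of $\theta$
or of $\theta^{-1}$.
Hence
\[
x_n\to q
\quad\text{and}\quad
h_n[y,x_n]=[k\theta^ny,v]\to[u,v].
\]
So for large $n$, the geodesic $h_n[y,x_n]$ crosses both
$[y,x_n]$ and $g[y,x_n]$.
In other words, $h_n$ and $g^{-1}h_n$ belong to $S(y,x_n)$,
and thus $x_n\in V_g$.
\end{proof}

\section{Generating rays}\label{SD}

Let $F$ be the set of $x\in\RR$ such that $[p,x]$ is generating,
and let $E=\RR\setminus F$.
This section is devoted to the following estimate.

\begin{prop}\label{D1}
The Hausdorff dimension of $E$ is strictly less than $1$.
\end{prop}

Choose a neighbourhood of the cusp so small that its preimage in $\HH^2$
consists of open horoballs at distance at least $2$ from each other.
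By a \emph{horoball} we shall mean one of these.
The group $\Gamma$ acts cocompactly on the complement of their union.

A \emph{dyadic interval} has the form
$I=[j2^{-n},(j+1)2^{-n})$, with $j,n\in\ZZ$.
We write $|I|$ for its length, and call
$\{x+i|I| \mid x\in I\}\subseteq\HH^2$ its \emph{roof}.
We say that $I$ is \emph{thin} if its roof meets a horoball,
and \emph{thick} otherwise.
A roof has hyperbolic length $1$,
and the union of the roofs of $I$ and of one of its halves
has diameter at most $1+\log2<2$.
Consequently:
\begin{itemize}
\item[$(*)$]
Given a sequence of thin intervals, each a half of the one before,
there is just one horoball which meets any of their roofs,
and it meets them all.
\end{itemize}
It follows that every $x\in\RR\setminus\Pi$ lies in
arbitrarily short thick intervals.
Otherwise, by $(*)$, a single horoball would accumulate at $x$,
and $x$ would be its base point.

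\begin{lem}\label{D2}
There is an integer $m\ge1$ such that every thick interval, $I$,
contains a dyadic interval of length $2^{-m}|I|$ which lies in $F$.
\end{lem}

\begin{proof}
Let $a_I\in\PSL_2(\RR)$ be the affine map taking $[0,1)$ to $I$.
The point $a_I(i)$ is on the roof of $I$.
By cocompactness, there is a compact set $K\subseteq\PSL_2(\RR)$
such that $a_I\in\Gamma K$ for all thick $I$.

Given $k\in K$, Lemma \ref{C1} provides some $t\in(0,1)$ for which
$[kp,kt]$ is generating.
By openness, there are a neighbourhood $O_k$ of $k$ and a dyadic interval
$J_k\subseteq(0,1)$ such that $[k'p,k't']$ is generating
for all $k'\in O_k$ and $t'\in J_k$.
Cover $K$ by finitely many of the $O_k$,
and let $2^{-m}$ be the least length of the corresponding $J_k$.
If $I$ is thick, then $a_I\in\Gamma O_k$ for one of these $k$.
Since $a_Ip=p$, the $\Gamma$-invariance of the generating property
gives $a_IJ_k\subseteq F$.
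\end{proof}

Let $I$ be thick.
Among the thick intervals $J\subseteq I$ which meet $E$ and satisfy
$|J|\le2^{-m}|I|$, we call the maximal ones the \emph{successors} of $I$.
They are pairwise disjoint, and they cover $(E\cap I)\setminus\Pi$.
Let $N_n$ be the number of successors of length $2^{-n}|I|$.
No successor is longer than the interval given by Lemma \ref{D2},
and none is contained in it.
Being dyadic, they are all disjoint from it, and so
\begin{equation}\label{hole}
\sum_{n\ge m}N_n2^{-n}\le1-2^{-m}.
\end{equation}

\begin{lem}\label{D3}
There are at most $2^m$ intervals of length $2^{3-n/2}|I|$
such that every successor of length $2^{-n}|I|$ lies in one of them.
In particular, $N_n\le2^{m+3+n/2}$.
\end{lem}

\begin{proof}
This is clear for $n=m$.
Let $J$ be a successor of length $2^{-n}|I|$, where $n>m$.
By maximality, the dyadic intervals containing $J$ with lengths from
$2^{-m}|I|$ down to $2|J|$ are all thin.
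By $(*)$, their roofs meet a common horoball, $B$,
which is determined by the longest of them.
There are thus at most $2^m$ possibilities for $B$.

Now $B$ contains a point $x+2i|J|$,
where $x\in I$ is within $2|J|$ of every point of $J$.
It does not contain the higher point $x+i|I|$, since $I$ is thick.
So $B$ is a euclidean disc of radius $r<|I|$,
tangent to $\RR$ at some point $q$.
From $(x-q)^2+(2|J|-r)^2<r^2$ we get $|x-q|<2\sqrt{|I||J|}$.
Every point of $J$ is therefore within
$4\sqrt{|I||J|}=2^{2-n/2}|I|$ of $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D1}]
Let $1/2<s<1$.
Summing over the successors, $J$, of a thick interval $I$,
and using (\ref{hole}) and Lemma \ref{D3}, we find
\[
\sum_J\frac{|J|^s}{|I|^s}
=\sum_{n\ge m}N_n2^{-ns}
\le1-2^{-m}+2^{m+3}\sum_{n\ge m}2^{n/2}(2^{-ns}-2^{-n}).
\]
The last sum is a difference of two geometric series,
and tends to $0$ as $s\to1$.
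We can thus fix $s<1$, independent of $I$, such that
$\sum_J|J|^s\le|I|^s$.

Taking successors $k$ times, we cover $(E\cap I)\setminus\Pi$
by intervals of length at most $2^{-k}|I|$,
the $s$-th powers of whose lengths add up to at most $|I|^s$.
This set therefore has Hausdorff dimension at most $s$.
The same holds for $E$, since $\Pi$ is countable and
countably many thick intervals cover $E\setminus\Pi$.
\end{proof}

\section{Wandering}\label{SE}

It remains to examine the action of $A$ near a point of $F$.

\begin{lem}\label{E1}
Every $x\in F$ has a neighbourhood, $U$, such that
$\phi U\cap U\ne\emptyset$ for only finitely many $\phi\in A$.
\end{lem}

\begin{proof}
Take a finite generating set $X\subseteq S(p,x)$ of $\Gamma$.
Let $U\subseteq\RR$ be a closed interval, with $x$ in its interior and
endpoints $a,b\in\Pi$, which is so short that
$X\subseteq S(p,y)$ for all $y\in U$.

Suppose that $\phi U$ meets $U$.
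Then one of these two intervals contains an endpoint of the other.
That is, $\psi q\in U$ for some $\psi\in\{\phi,\phi^{-1}\}$
and some $q\in\{a,b\}$.
By (\ref{natural}),
\[
X\subseteq S(p,\psi q)=\psi(S(p,q)).
\]
So $\psi^{-1}$ maps $X$ into $S(p,a)\cup S(p,b)$,
which is finite by Lemma \ref{E2} below.
As $X$ generates $\Gamma$, this leaves finitely many possibilities
for $\psi$, and hence for $\phi$.
\end{proof}

The fact just quoted is the standard one that a geodesic with both ends
in the cusp has finitely many self-crossings.
We recall the reason after proving the theorem.

\begin{lem}\label{E2}
If $q\in\Pi\setminus\{p\}$, then $S(p,q)$ is finite.
\end{lem}

\begin{proof}[Proof of Theorem \ref{B1}]
Let $Q\subseteq\RR$ be the set of points fixed by some
orientation-reversing element of $A$.
Each such element has just one fixed point in $\RR$, so $Q$ is countable.

Let $x\in F\setminus Q$, and take $U$ as in Lemma \ref{E1}.
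The stabiliser of $x$ in $A$ is a finite group of
increasing homeomorphisms of $\RR$, and so it is trivial.
Thus each of the finitely many $\phi\ne1$ with
$\phi U\cap U\ne\emptyset$ moves $x$,
and a small enough open neighbourhood of $x$ is wandering for $A$.

The non-wandering set in $T$ is therefore contained in the image
of $E\cup Q$.
By Proposition \ref{D1}, its Hausdorff dimension is less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{E2}]
Let $N$ be an open horocyclic neighbourhood of the cusp, so small that
the part of $[p,q]$ lying over $N$ consists only of two end rays.
These are orthogonal to the lifts of the horocycles of $N$,
so no two translates of $[p,q]$ cross at a point over $N$.
The rest of $[p,q]$ is a compact segment, $\sigma$,
and $g\sigma\cap\sigma\ne\emptyset$ for every $g\in S(p,q)$.
Since $\Gamma$ acts properly discontinuously on $\HH^2$,
there are only finitely many such $g$.
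\end{proof}

\begin{rem}
It is asked in \cite{BoS} whether the dimension bound follows from a property
of the non-wandering set which is invariant under quasisymmetry.
The same covering shows that \emph{every} quasisymmetric homeomorphism of $T$
takes this set to one of dimension less than $1$.
Indeed, let $f$ be a lift to $\RR$.
By the power estimate for quasisymmetric maps \cite[Chapter 11]{He},
there are $c\ge1$ and $0<\alpha\le1$ such that
\[
c^{-1}(|J|/|I|)^{1/\alpha}\le|fJ|/|fI|\le c\,(|J|/|I|)^{\alpha}
\]
for all bounded intervals $J\subseteq I$.
For thick $I$, let $L_n$ be the sum of $|fJ|/|fI|$
over its successors of length $2^{-n}|I|$.
Lemma \ref{D2} gives $\sum_nL_n\le1-c^{-1}2^{-m/\alpha}$,
and Lemma \ref{D3} gives $L_n\le c\,2^{m+\alpha(3-n/2)}$.
We also have
\[
\sum_J\frac{|fJ|^s}{|fI|^s}\le\sum_nL_n\,(c\,2^{n/\alpha})^{1-s}.
\]
Because $L_n$ decays exponentially, the right-hand side tends to
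$\sum_nL_n$ as $s\to1$, uniformly in $I$.
So it is at most $1$ for some fixed $s<1$,
and $f(E\cup Q)$ has dimension at most $s$, as before.
\end{rem}

\end{document}
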